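# Optimal Faithfulness Guarantees for Rule-Based Explanations of Quantum-Assisted Clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum-assisted clustering can score almost perfectly on internal indices and still be described incorrectly by the system that explains it. We give a two-stage framework in which the explanation carries a proof. The first stage measures the separation $R$ of the $K$ clusters along named features, in units of within-cluster noise. The second builds a threshold tree with one rule per cluster. We determine, up to constant factors, how often the best such tree disagrees with the clustering in the worst case. Under a variance bound the answer is $\min\{1,K/R^2\}$. Under subexponential tails it is $\min\{1,\log K\log\log K/R\}$ for $R\le K^{1-\varepsilon}$, and $K^{-1}e^{-R/(2(K-1))}$ for $R\ge K$. The bounds hold in every dimension and for arbitrary cluster sizes, including singletons. They also improve both upper bounds of Fleissner, Zarvandi and Ghoshdastidar for explainable clustering of mixtures, by factors as large as order $K$.

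**Keywords:** Explainable Clustering, Hybrid Quantum-Classical Clustering, Blockchain Analytics, Decision Trees, Minimax Rates

## 1 Introduction

An analyst who acts on a cluster of blockchain transactions needs a description that fits the transactions in it. Tsai, Liu and Chen [1] cluster transactions using random or trained quantum-generated features, score the partitions with internal indices, and ask a language-model agent to describe them. They report near-perfect indices, frequent singleton clusters, and a preference for $K=3$. Their framework gives no guarantee that a description agrees with the partition.

We supply such a guarantee and show that it is optimal. Our explanations are trees with $K$ leaves, whose nodes compare one named feature with a threshold. We use only the labels produced by the clustering model, so the results apply to both quantum pipelines of [1] and to any other model.

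We make four contributions:

1. **Certified explanations.** A deterministic algorithm builds the tree from cluster centers, sizes and noise scales (Theorem 1).
2. **Matching lower bounds.** No tree with at most $K$ leaves improves on the rates in the abstract by more than a constant factor (Theorem 2).
3. **The separation needed for explanation.** For Gaussian clusters, separation of order $\log K\log\log K$ is necessary and sufficient, in the worst case, for a small fixed disagreement.
4. **Stronger cost guarantees.** We improve the data-dependent prices of explainability in [9], for both $K$-medians and kernel clustering (Corollaries 1 and 2).

The paper is theoretical and reports no experiments.

## 2 Related Work

### 2.1 Interpretation of Quantum-Assisted Clustering

The models in [1] follow the Quantum-Train approach [2], in which a circuit generates the weights of a classical network. We retain the two-stage organization of [1] and change what each stage delivers.

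### 2.2 Explainable Clustering by Threshold Trees

Dasgupta et al. [3] introduced the $K$-leaf model. Its *price of explainability* is the factor by which the tree increases the clustering cost. Following [4–6], the worst-case price was shown to be $\Theta(\log K)$ for $K$-medians [7, 8], and between $\Omega(K)$ and $O(K\log\log K)$ for $K$-means [7]. Kernel clustering is treated in [10]. These results compare costs summed over all features. We assume only per-feature noise bounds, and we count wrong labels.

### 2.3 Data-Dependent Guarantees

The closest work is by Fleissner, Zarvandi and Ghoshdastidar [9]. They introduced the separation measure used here, the *explainability-to-noise ratio* (ENR). For cluster weights at most $\alpha/K$, they prove two upper bounds:

- For subexponential mixtures, the $K$-medians price is $1+O\big(\alpha R/(e^{R/(2(K-1))}-1)\big)$ (their Theorem 7).
- For kernel clustering under a variance condition, the excess price grows as $\alpha(K-1)^2$ (their Theorem 15).

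Their Theorem 8 gives a lower bound on the price that is exponentially small in $R/K$. To our recollection, an earlier version of [9] also bounded the error rate under a variance condition, quadratically in $K$ from above and linearly from below. We claim no novelty for that linear lower bound.

### 2.4 Techniques

Charging a cut according to its balance is an idea of [4]. The weight $1/(l\log(m/l))$ is familiar from Seymour's region growing [11]. Our spacing lemma is a rising-sun covering argument, written with Lindley's recursion [12]. Simplex and permutation instances are standard in this area (see [4, 6, 7, 9]). Our additions are the control of all margins of a cut at once, the resulting optimal rates, and the Gaussian lower bound.

## 3 Methodology

Stage 1 summarizes a given clustering on named features. Stage 2 converts that summary into rules and an error bound.

### 3.1 Stage 1: Quantitative Evaluation on Named Features

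#### 3.1.1 Objective

Indices computed inside a learned embedding cannot certify an explanation. Suppose the embedding sends each cluster to its own point. Then the Davies–Bouldin index is $0$, and every point outside a singleton cluster has silhouette $1$, however the labels were assigned. We therefore measure separation on the features that the explanation will mention.

#### 3.1.2 Data Model

Let $X\in\mathbb R^d$ list the named features of a record, such as value, gas price and token indicators. Let $Y\in\{1,\dots,K\}$ be its label, with $K\ge2$ and $w_a=\Pr[Y=a]>0$. The pair $(X,Y)$ may be a uniformly random row of a finite dataset.

Choose a center $\mu_a$ for each cluster, usually its mean, and divide each feature by a noise scale. We consider two classes, in which the stated condition holds for every cluster $a$ and feature $f$.

- $\mathcal P_q$, for $q\ge2$: $\ \mathbb E[|X_f-\mu_{a,f}|^q\mid Y=a]\le1$.
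- $\mathcal P_{\exp}$: $\ \Pr[|X_f-\mu_{a,f}|\ge t\mid Y=a]\le2e^{-t}$ for all $t>0$.

Write $\tau(t)$ for the resulting tail bound, which is $\min\{1,t^{-q}\}$ or $2e^{-t}$. No independence between features is assumed. Every finite dataset lies in $\mathcal P_2$ once each feature is divided by a positive bound on its within-cluster standard deviations.

#### 3.1.3 Evaluation Metrics

The *separation* is
$$R=\min_{a\ne a'}\|\mu_a-\mu_{a'}\|_\infty,$$
and we assume $R>0$. A *threshold tree* $T$ has tests $x_f\le\theta$ at its internal nodes and labels at its leaves. Its *disagreement* is $\operatorname{err}(T)=\Pr[T(X)\ne Y]$.

Let $\mathcal E_q(K,R)$ be the supremum of $\inf_T\operatorname{err}(T)$ over all dimensions and all instances of $\mathcal P_q$ with separation at least $R$. Here $T$ ranges over trees with at most $K$ leaves. Define $\mathcal E_{\exp}(K,R)$ in the same way.

We write $g(K)=\ln K\cdot\ln(2+\ln K)$. The letters $c,C$ denote positive universal constants, and $C_q$ depends only on $q$.

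### 3.2 Stage 2: Certified Rule Construction

#### 3.2.1 Objective

We want each threshold to be far from the centers near it, unless the cut makes substantial progress in separating clusters. The following lemma lets us prescribe all these distances at once.

#### 3.2.2 Threshold Placement

**Lemma 1 (spacing).** *Let $x_1\le\dots\le x_m$, and let $b_1,\dots,b_{m-1}>0$ satisfy $2\sum_l b_l<x_m-x_1$. In $O(m)$ time one can find $j\in\{1,\dots,m-1\}$ and $\theta$ such that*
$$\theta-x_i\ge b_i+\dots+b_j\quad(i\le j),\qquad x_{i+1}-\theta\ge b_j+\dots+b_i\quad(j\le i<m).$$

*Proof.* Set $y_0=x_1$ and $y'_m=x_m$. For $1\le i<m$, define
$$y_i=\max(y_{i-1},x_i)+b_i,\qquad y'_i=\min(y'_{i+1},x_{i+1})-b_i.$$
Unrolling these recursions shows that any $\theta\in[y_j,y'_j]$ has the required properties. It remains to find $j$ with $y_j\le y'_j$.

The set $U=\bigcup_i[y_i-b_i,y_i)$ has length at most $\sum_l b_l$. It contains every $[x_j,y_j)$, by induction on $j$. Indeed, if $x_j\ge y_{j-1}$, this is the $j$-th interval of $U$. Otherwise it lies in the union of that interval and $[x_{j-1},y_{j-1})$.

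Symmetrically, a set $U'$ of length at most $\sum_l b_l$ contains every $(y'_j,x_{j+1}]$. By hypothesis, some $\theta\in(x_1,x_m)$ lies outside $U\cup U'$. The index $j$ with $x_j\le\theta<x_{j+1}$ then satisfies $y_j\le\theta\le y'_j$. ∎

#### 3.2.3 Tree Construction

Give cluster $a$ exactly $n_a=\lceil Kw_a\rceil$ *tokens*, all placed at $\mu_a$. Then $w_a\le n_a/K$ and $N=\sum_a n_a\le2K$.

**Algorithm 1 (the tree $T_H$, for $H\in\{K,\infty\}$).** Start with all clusters. A node with one cluster is a leaf with that label. At any other node:

1. Choose a feature $f$ in which the node's centers have the largest range $\Delta$. Note that $\Delta\ge R$.
2. Sort the node's $m$ tokens by this feature as $x_1\le\dots\le x_m$, keeping each cluster's tokens consecutive.
3. Put $D=\min(\Delta,H)$ and $h=(\Delta-D)/(2(K-1))$. For $1\le l\le m$, put
$$\Lambda_l=2+\ln\frac ml,\qquad G=\ln\Lambda_1,\qquad \beta_l=\frac{D}{8\,l\Lambda_l}\Big(\frac1{\Lambda_l}+\frac1G\Big).$$
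4. For $l<m$, let $b_l=\beta_{\min(l,m-l)}$. Add $h$ to $b_l$ if tokens $l$ and $l+1$ belong to different clusters.
5. Obtain $\theta$ from Lemma 1, split on $x_f\le\theta$, and recurse.

We check that Lemma 1 applies. Since $\Lambda_l\ge2$, both $l\Lambda_l$ and $l\Lambda_l^2$ increase with $l$. Thus $\beta_l$ decreases, while $l\beta_l$ increases. Comparison with integrals gives
$$\sum_{l=1}^m\frac1{l\Lambda_l^2}\le\frac1{\Lambda_1^2}+\frac12-\frac1{\Lambda_1}\le\frac12,\qquad \sum_{l=1}^m\frac1{l\Lambda_l}\le\frac1{\Lambda_1}+G-\ln2\le G.$$
Hence $\sum_l\beta_l\le3D/16$. The term $h$ is added at most $K-1$ times, so
$$2\sum_l b_l\le\tfrac34D+(\Delta-D)<\Delta.$$

Each cut leaves centers on both sides, so the tree has exactly $K$ leaves. The running time is $O(K^2(d+\log K))$.

#### 3.2.4 The Certificate

A misrouted record from cluster $a$ must cross a threshold on the path of $\mu_a$. Let node $v$ test feature $f_v$ at threshold $\theta_v$. A union bound gives
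$$\operatorname{err}(T)\le\sum_a w_a\sum_{v\text{ on the path of }\mu_a}\tau(|\theta_v-\mu_{a,f_v}|)\le\frac1K\sum_v e_v,\tag{1}$$
where $e_v=\sum_{i=1}^m\tau(|\theta_v-x_i|)$ runs over the tokens at $v$.

The middle expression in (1) is a computable certificate with no hidden constants. Since $n_a\ge1$, the last expression also bounds the error averaged equally over clusters. A singleton cluster centered at its only record is always routed correctly.

## 4 Results

Table 1 combines Theorems 1 and 2 below.

**Table 1. Optimal worst-case disagreement, up to factors depending only on $q$ and $\varepsilon$.** The middle column requires $K\ge K_0(\varepsilon)$.

| Noise class | $R\le K^{1-\varepsilon}$ | $R\ge K$ |
|---|---|---|
| $\mathcal P_2$ (tight for all $K,R$) | $\min\{1,K/R^2\}$ | $K/R^2$ |
| $\mathcal P_q$, $q>2$ | $\min\{1,\ g(K)/R+K/R^q\}$ | $K^{q-1}/R^q$ |
| $\mathcal P_{\exp}$ | $\min\{1,\ g(K)/R\}$ | $K^{-1}e^{-R/(2(K-1))}$ |

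### 4.1 Guarantees for the Constructed Rules

**Theorem 1.** *For every $d$ and all cluster weights, the following hold.*

*(a) In $\mathcal P_q$,*
$$\operatorname{err}(T_\infty)\le C_q\min\Big\{\frac{K^{q-1}}{R^q},\ \frac{g(K)}R+\frac K{R^q}\Big\}.$$

*(b) In $\mathcal P_{\exp}$,*
$$\operatorname{err}(T_\infty)\le\frac{C\,g(K)}R,\qquad \operatorname{err}(T_K)\le C\Big(\frac K{R^2}+\frac1K\Big)e^{-R/(2(K-1))}.$$

*Proof.* We bound the cost of one node and then sum over the tree.

**Step 1: margins.** Fix a node. Reflecting the feature if necessary, assume that its cut has $j\le m/2$ tokens on the left. Since $x_j<\theta<x_{j+1}$, the number $b_j$ includes $h$. Also $\beta_{\min(l,m-l)}\ge\beta_l$. By Lemma 1, each token is at distance at least $h+u$ from $\theta$, where

- $u=t\beta_j$ for the $t$-th token to the left;
- $u=\beta_j+\dots+\beta_i$ for token $i+1$, with $i\ge j$.

Call a token *far* if it is token $i+1$ with $i>2j$, and *near* otherwise. Since $\beta_{2j}\ge\beta_j/2$, the $t$-th near token on either side has $u\ge t\beta_j/2$. A far token has $u\ge(i/2)\beta_i\ge D/(16\Lambda_i^2)$. Therefore
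$$\sum_{\text{far}}u^{-q}\le\Big(\frac{16}D\Big)^q m\int_0^1\Big(2+\ln\frac1x\Big)^{2q}dx\le\frac{C_q\,m}{D^q}.\tag{2}$$

**Step 2: three bounds for a node.** We have $\beta_j\ge D/(8j\Lambda_j^2)$, and $(j/m)^{q-1}\Lambda_j^{2q}\le C_q$. The near tokens thus contribute at most $4(2/\beta_j)^q\le C_q\,jm^{q-1}/D^q$ to $\sum u^{-q}$. Together with (2), this gives
$$\sum u^{-q}\le C_q\,jm^{q-1}/D^q.\tag{3}$$

Next put $\omega=D/(8G\Lambda_j)$, so that $\beta_l\ge\omega/l$ for all $l\ge j$. The near tokens contribute at most
$$\frac4{\beta_j}\int_0^\infty\min\{1,x^{-q}\}\,dx\le\frac{8j}\omega$$
to $\sum\min\{1,u^{-q}\}$. Hence
$$\sum\min\{1,u^{-q}\}\le8j/\omega+C_q\,m/D^q.\tag{4}$$

Finally, token $i+1$ on the right has $u\ge\omega\ln((i+1)/j)$. If $\omega\ge2$, then
$$\sum e^{-u}\le\frac1{\beta_j}+\int_j^\infty\Big(\frac jx\Big)^{\omega}dx\le\frac j\omega+\frac j{\omega-1}\le\frac{3j}\omega.\tag{5}$$

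**Step 3: sums over the tree.** Each pair of tokens is separated at most once, and $jm\le2j(m-j)$. Therefore
$$\sum_v m\le\sum_v jm\le N^2\le4K^2.\tag{6}$$
Since $m/j\ge2$, we also have
$$j\Lambda_j\le4j\ln(m/j)\le4\big[m\ln m-j\ln j-(m-j)\ln(m-j)\big].$$
The bracket telescopes over the tree, so $\sum_v j\Lambda_j\le4N\ln N$. For $H=\infty$ we have $D=\Delta\ge R$, and it follows that
$$\sum_v\frac j\omega=\sum_v\frac{8G\,j\Lambda_j}D\le\frac{C\,K\,g(K)}R.\tag{7}$$

**Step 4: conclusion.** Take $H=\infty$ and use (1). The first bound in (a) follows from (3), (6) and $m\le2K$. The second follows from (4), (6) and (7).

For the first bound in (b), note that $\omega\ge cR/g(K)$ at every node. If $cR/g(K)\ge2$, apply (5) and (7). Otherwise the claimed bound exceeds $1$ for a suitable $C$.

Now take $H=K$. Then $h\ge\Delta/(2(K-1))-1$ and $D^{-2}\le\Delta^{-2}+K^{-2}$. Using $e^{-u}\le u^{-2}$ and (3) with $q=2$, we get
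$$e_v\le2e^{-h}\sum u^{-2}\le C\,jm\Big(\frac1{\Delta^2}+\frac1{K^2}\Big)e^{-\Delta/(2(K-1))}.\tag{8}$$
The right side decreases in $\Delta$, and $\Delta\ge R$. Applying (1) and (6) finishes the proof. ∎

### 4.2 Limits of All Trees with at Most $K$ Leaves

**Theorem 2.** *Let $K\ge2$, $q\ge2$ and $R>0$.*

*(a) $\mathcal E_q(K,R)\ge\frac1{16}\min\{1,(K-1)/R^q\}$.*

*(b) $\mathcal E_{\exp}(K,R)\ge e^{-R/(2(K-1))}/(4K)$. If $R\ge K-1$, then also $\mathcal E_q(K,R)\ge(K-1)^q/(4KR^q)$.*

*(c) Let $0<\varepsilon<1$, $K\ge K_0(\varepsilon)$ and $R\le K^{1-\varepsilon}$. Then both $\mathcal E_q(K,R)$ and $\mathcal E_{\exp}(K,R)$ are at least $c\,\varepsilon\min\{1,g(K)/R\}$. For $\mathcal P_{\exp}$, this is witnessed by an equal-weight mixture of Gaussians $\mathcal N(\mu_a,I)$.*

In all our instances, $Y$ is uniform and $X=\mu_Y+Z$. The noise $Z$ is independent of $Y$ and has i.i.d. symmetric coordinates.

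We identify each node of a tree with its box. Call cluster $a$ *represented* if the leaf $A_a$ containing $\mu_a$ is labelled $a$. Set $\xi_a=\Pr[\mu_a+Z\notin A_a]$ if $a$ is represented, and $\xi_a=1$ otherwise.

**Lemma 2.** *If $T$ has at most $K$ leaves, then $\operatorname{err}(T)\ge\frac1{2K}\sum_a\xi_a$.*

*Proof.* Let $\delta_a$ be the error probability within cluster $a$. If no leaf is labelled $a$, then $\delta_a=\xi_a=1$.

Suppose exactly one leaf is labelled $a$. If it contains $\mu_a$, then $\delta_a=\xi_a$. Otherwise a threshold separates it from $\mu_a$, and symmetry gives $\delta_a\ge1/2\ge\xi_a/2$.

There are at most $K$ leaves, so labels used more than once are no more numerous than unused labels. Charging each repeated label to a distinct unused one gives $\sum_a\xi_a\le2\sum_a\delta_a$. ∎

*Proof of Theorem 2(a).* Since $\mathcal E_q$ is nonincreasing in $R$, assume $R\ge1$. Let $\mu_a$ be $R$ times the $a$-th unit vector of $\mathbb R^K$. Let $Z_f=\pm R$ with probability $p/2$ each and $Z_f=0$ otherwise, where $p=R^{-q}$.

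Suppose $K'$ clusters are represented. Any two of them, $a$ and $a'$, are separated by a test on feature $a$ or $a'$ with threshold in $[0,R)$. If the feature is $a'$, the event $Z_{a'}=R$ removes the record from $A_a$. Let $d_a\le K-1$ count such features $a'$ for a represented cluster $a$. Then $\sum_a d_a\ge\binom{K'}2$.

Put $\psi=1-(1-p/2)^{K-1}\ge\frac14\min\{1,(K-1)p\}$. Independence and concavity give
$$\xi_a\ge1-(1-p/2)^{d_a}\ge\psi\, d_a/(K-1).$$
Consequently
$$\sum_a\xi_a\ge\psi\Big(K-K'+\frac{K'(K'-1)}{2(K-1)}\Big)\ge\frac{\psi K}2,$$
because the bracket is nonincreasing over integers $0\le K'\le K$. Apply Lemma 2. ∎

*Proof of Theorem 2(b).* Put $\gamma=R/(K-1)$. Use one feature for each bijection $\pi:\{1,\dots,K\}\to\{0,\dots,K-1\}$, and set $\mu_{a,\pi}=\gamma\pi(a)$. The separation is $R$.

If all centers share a leaf, then $\sum_a\xi_a\ge1$. Otherwise, the first test that splits them has consecutive center coordinates $y\le\theta<y+\gamma$.

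With Laplace noise of density $e^{-|z|}/2$, a record from the nearer of these two centers crosses $\theta$ with probability at least $e^{-\gamma/2}/2$. For $\mathcal P_q$, take noise equal to $\pm\gamma$ with probability $\gamma^{-q}/2$ each and $0$ otherwise. A record from the center at $y$ then crosses with probability $\gamma^{-q}/2$. Lemma 2 gives both bounds. ∎

*Proof of Theorem 2(c).* We use only that $\Pr[Z_f\ge1]\ge1/7$. This holds for standard Gaussian noise, which lies in $\mathcal P_{\exp}$, and for uniform $\pm1$ noise, which lies in every $\mathcal P_q$. Set
$$L=\frac\varepsilon5\ln K,\quad \eta=e^{-L},\quad r=\lceil\max(R,L\ln L)\rceil,\quad n=2r,\quad \lambda=\frac{\ln L}n.$$
For large $K$ we have $L\ge3$, $n\le4K^{1-\varepsilon}$ and $\lambda L\le1/2$.

**Step 1: a distribution that is costly to cut anywhere.** Define $\nu$ on $\{0,\dots,n\}$ by its tails
$$t_i=\nu(\{i,\dots,n\})=\exp(1-e^{\lambda i}).$$
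Thus $t_n=e\eta$. For $i<n$ we have $t_{i+1}/t_i\le\exp(-\lambda e^{\lambda i})$, and $\lambda e^{\lambda i}\le\lambda L\le1/2$. Since $1-e^{-x}\ge x/2$ on $[0,1]$, the point masses satisfy
$$\nu_i\ge\tfrac\lambda2\,t_i\ln(e/t_i).\tag{9}$$
This also holds for $i=n$, where $\nu_n=t_n$. The function $p\ln(e/p)$ increases on $(0,1]$, so every $\nu_i\ge\frac\lambda2e\eta L\ge\eta/n$.

Let $M\sim\nu$ be independent of $Z$. We claim that every interval $I$ with $p=\nu(I)>0$ satisfies
$$\Pr[M+Z_1\in I\mid M\in I]\le1-\tfrac\lambda{14}\ln(1/p)\le p^{\lambda/14}.\tag{10}$$
Let $i\le i'$ be the extreme support points in $I$. There are three cases.

- If $i>0$, the event $\{M=i,\ Z_1\le-1\}$ leaves $I$. Since $t_i\ge p$, (9) gives $\nu_i\ge\frac\lambda2p\ln(1/p)$.
- If $i=0$ and $i'<n$, the event $\{M=i',\ Z_1\ge1\}$ leaves $I$. Here $\nu_{i'}\ge\frac\lambda2t_{i'}\ge\frac\lambda2(1-p)\ge\frac\lambda2p\ln(1/p)$.
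- Otherwise $p=1$, and there is nothing to prove.

This proves (10).

**Step 2: choice of centers.** Let $d=\lceil3\eta^{-1}\ln K\rceil$. Draw the $K$ centers independently from $P=\nu^{\otimes d}$, and write $\hat P$ for their empirical measure.

Fix a pair of centers and a feature. The first center equals $n$ and the second is at most $r$ with probability $t_n(1-t_{r+1})\ge\eta$, since $t_r=e^{1-\sqrt L}\le1/2$. Hence the separation is at least $r\ge R$, except with probability at most $\binom K2e^{-\eta d}\le1/(2K)$.

Differences of two boxes have at most $(n+2)^{4d}$ distinct intersections with the grid $\{0,\dots,n\}^d$. Put $p_0=\eta^3/n$. For any one such set $E$ with $P(E)\ge p_0$, the Chernoff bound gives
$$\Pr[\hat P(E)<P(E)/2]\le e^{-Kp_0/8}.$$
Now $Kp_0\ge K^{2\varepsilon/5}/4$, whereas $4d\ln(n+2)=O(K^{\varepsilon/5}\ln^2K)$. For large $K$ we can therefore fix centers with separation at least $r$ such that
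$$\hat P(E)\ge P(E)/2\quad\text{for every difference of boxes }E\text{ with }P(E)\ge p_0.\tag{11}$$

**Step 3: an arbitrary tree.** Let $T$ have at most $K$ leaves. Descend from the root, and stop on reaching either a leaf or a node $A$ with $P(A)\le\eta$. The stopping boxes partition $\mathbb R^d$. We show that each of them satisfies
$$\frac1K\sum_{a:\ \mu_a\in A}\xi_a\ \ge\ \frac14P(A)\big(1-\eta^{\lambda/14}\big).\tag{12}$$
This is trivial if $P(A)=0$. Write $A=\prod_fI_f$, and note that $\xi_a\ge\Pr[\mu_a+Z\notin A]$ whenever $\mu_a\in A$.

*Case 1: $P(A)>\eta$.* Then $A$ is a leaf. By (11) it contains at least $K\eta/2\ge2$ centers, and at most one of them is represented. The left side of (12) is at least $\hat P(A)/2\ge P(A)/4$.

*Case 2: $\eta^2\le P(A)\le\eta$.* For fixed $z$, the set $E_z=\{\mu\in A:\mu+z\notin A\}$ is a difference of boxes. If $P(E_z)>0$, then $E_z$ contains a whole slice of $A$, obtained by fixing one feature at a grid value. That slice has mass at least $P(A)\eta/n\ge p_0$. Thus $\hat P(E_z)\ge P(E_z)/2$ for every $z$. Average over $Z$ and apply (10) to each feature independently. The left side of (12) is at least
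$$\tfrac12P(A)\Big(1-\prod_f\nu(I_f)^{\lambda/14}\Big)=\tfrac12P(A)\big(1-P(A)^{\lambda/14}\big).$$

*Case 3: $0<P(A)<\eta^2$.* The parent $B$ has $P(B)>\eta$ and differs from $A$ in only one feature $f$. Hence $\nu(I_f)\le P(A)/P(B)<\eta$. Use instead $E_z=\{\mu\in A:\mu_f+z_f\notin I_f\}$. If this set has positive mass, it contains a whole slice of $B$, of mass at least $\eta^2/n\ge p_0$. By (11) and (10), the left side of (12) is at least $\frac12P(A)(1-\nu(I_f)^{\lambda/14})$.

This proves (12). Summing over the stopping boxes and applying Lemma 2 gives
$$\operatorname{err}(T)\ge\frac18\big(1-e^{-\lambda L/14}\big)\ge\frac{\lambda L}{224}\ge\frac1{896}\min\Big\{1,\frac{L\ln L}R\Big\}.$$
Finally, $L\ln L\ge\varepsilon g(K)/10$ for large $K$. ∎

In the Gaussian instance, nearest-center assignment has error at most $Ke^{-r^2/8}=o(1/r)$. The clusters are therefore recovered almost perfectly, and the same lower bound applies to explaining the nearest-center clustering itself.

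### 4.3 Comparison with Existing Cost Guarantees

We first use the $K$-medians setting of [9, Theorem 7]. Within every cluster, feature $f$ has mean absolute deviation $\sigma_f$ about the center and tail at most $c_1e^{-c_2t/\sigma_f}$. We take the noise scale to be $\sigma_f/c_2$, so that $R=c_2\,\mathrm{ENR}$.

The price is the tree's expected $\ell_1$ cost about its leaf medians, divided by $\mathbb E\|X-\mu_Y\|_1=\sum_f\sigma_f$, both in the original units. The bound of [9] reads
$$1+\frac{c_1}{c_2}\cdot\frac{\alpha R}{e^{R/(2(K-1))}-1}.$$

**Corollary 1.** *In this setting, with arbitrary weights, the price of $T_K$ is at most*
$$1+C\,\frac{c_1}{c_2}\Big(\frac KR+\frac RK\Big)e^{-R/(2(K-1))}.$$

*Proof.* Replacing leaf medians by centers cannot lower the cost. If a record first leaves its center's path at $v$, then
$$\|\mu_Y-\mu_{T(X)}\|_1\le\Delta_v\sum_f\sigma_f/c_2.$$
By the triangle inequality, the price is at most $1+(c_2K)^{-1}\sum_v\Delta_ve_v$, where now $\tau(t)=c_1e^{-t}$.

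Inequality (8) holds with $C$ replaced by $Cc_1$. For $\Delta\ge R$ we have $\Delta e^{-(\Delta-R)/(2(K-1))}\le R+2K$. Also $2/K\le1/R+R/K^2$. Therefore
$$\Delta_ve_v\le Cc_1\,jm\Big(\frac1R+\frac R{K^2}\Big)e^{-R/(2(K-1))}.$$
Sum this using (6). ∎

The excess over $1$ is smaller than in [9] by a factor of order $\alpha\min(K,R)$. For example, at $R=K$ our price is $O(1)$. The bound of [9] is of order $\alpha K$ there, and the distribution-free bound [7, 8] is $O(\log K)$.

We next use the kernel setting of [9, Theorem 15]. The positive semidefinite kernel is $\kappa=\prod_f\kappa_f$. Each $\kappa_f$ is a positive decreasing function of $|x_f-x'_f|$ that equals $1$ at zero. The assumptions are:

- The mean embedding $\phi_a$ of every cluster has squared norm $\sigma^2\in(0,1)$.
- Every $\kappa_f(\bar x,X)$, with $\bar x$ in the support, has within-cluster variance at most $\delta^2$.
- For each $a\ne a'$, some $f$ satisfies $\mathbb E[\kappa_f(x,x')-\kappa_f(x,y)]\ge\rho>0$. Here $x,x'$ are drawn from $a$ and $y$ from $a'$, independently.

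The price is the tree's kernel $K$-means cost divided by $1-\sigma^2$. The bound of [9] is
$$1+\frac{1+\sigma^2}{1-\sigma^2}\cdot\frac{(4+2\pi^2/3)\,\alpha(K-1)^2\delta^2}{\rho^2}.$$

**Corollary 2.** *In this setting, with arbitrary weights, some $K$-leaf tree of single-feature interval tests has price at most*
$$1+\frac{1+\sigma^2}{1-\sigma^2}\cdot\frac{CK\delta^2}{\rho^2}.$$

*Proof.* By averaging, each pair of clusters has a function $\kappa_f(\bar x,\cdot)$ whose two cluster means differ by at least $\rho$. Use these functions, divided by $\delta$, as the named features. Thresholds on them are interval tests on one input feature.

The resulting instance lies in $\mathcal P_2$ with $R\ge\rho/\delta$. Theorem 1(a) gives disagreement at most $CK\delta^2/\rho^2$.

Replace each leaf mean by the corresponding $\phi_a$, which cannot lower the cost. With $\phi$ the feature map, correctly routed records contribute at most $\mathbb E\|\phi(X)-\phi_Y\|^2=1-\sigma^2$. A misrouted record costs at most $1+\sigma^2$, because $\kappa\ge0$. ∎

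## 5 Discussion

**How much separation is needed.** For a sufficiently small fixed disagreement, the worst-case requirement on $R$ has order $\sqrt K$ under bounded variance. It has order $K^{1/q}$ under a $q$-th moment bound, and $\log K\log\log K$ under Gaussian or subexponential noise. Nearest-center assignment of Gaussian clusters needs only order $\sqrt{\log K}$. Explaining a clustering by a $K$-leaf tree can thus require more separation than assigning its points correctly.

**Use with quantum-assisted models.** The certificate (1) can be computed for each feature model and each $K$ considered in [1]. It compares them on the same named features, independently of the learned embedding. An agent can then put the $K$ rules into words, and its account inherits the guarantee to the extent that it restates them.

The features may also be quantum measurements. Suppose every pair among $K$ states differs by at least $\gamma$ in the expectation of some available $\pm1$-valued observable. By Hoeffding's inequality, averages of $S$ shots lie in $\mathcal P_{\exp}$ at noise scale $2/\sqrt S$, with $R\ge\gamma\sqrt S/2$. By Theorem 1(b), $S=O\big((g(K)/(\gamma\delta))^2\big)$ shots per tested observable suffice for a $K$-leaf tree to identify the state with average error $\delta$.

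**Limitations.** Our constants are not optimized, so the gains over [9] concern growth in $K$ and $R$ and the removal of $\alpha$. For $K=3$, one should evaluate (1) directly. We have not re-analyzed the transaction data of [1], and we make no claim of quantum advantage. For $\mathcal P_{\exp}$ and for $q>2$, our bounds are not matched up to constants when $R=K^{1-o(1)}$ and $R<K$. We also do not claim that the cost bounds in the two corollaries are optimal.

## 6 Conclusion

We have given the interpretation stage of quantum-assisted clustering a guarantee that is checkable and worst-case optimal. One spacing lemma yields the optimal disagreement under bounded variance at every separation, and the remaining rates of Table 1 under lighter tails. It also improves the data-dependent cost bounds for $K$-medians and kernel clustering. A Gaussian construction shows that the factor $\log K\log\log K$ cannot be removed. Natural next steps are the remaining range just below $R=K$, sharp constants for small $K$, and trees with additional leaves.

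## References

[1] Y.-C. Tsai, Y.-K. Liu, S. Y.-C. Chen. Enhancing interpretability of quantum-assisted blockchain clustering via AI agent-based qualitative analysis. arXiv:2506.02068, 2025.

[2] C.-Y. Liu et al. Quantum-Train: Rethinking hybrid quantum-classical machine learning in the model compression perspective. arXiv:2405.11304, 2024.

[3] S. Dasgupta, N. Frost, M. Moshkovitz, C. Rashtchian. Explainable $k$-means and $k$-medians clustering. ICML, 2020.

[4] H. Esfandiari, V. Mirrokni, S. Narayanan. Almost tight approximation algorithms for explainable clustering. SODA, 2022.

[5] K. Makarychev, L. Shan. Near-optimal algorithms for explainable $k$-medians and $k$-means. ICML, 2021.

[6] B. Gamlath, X. Jia, A. Polak, O. Svensson. Nearly-tight and oblivious algorithms for explainable clustering. NeurIPS, 2021.

[7] A. Gupta, M. R. Pittu, O. Svensson, R. Yuan. The price of explainability for clustering. FOCS, 2023.

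[8] K. Makarychev, L. Shan. Random cuts are optimal for explainable $k$-medians. NeurIPS, 2023.

[9] M. Fleissner, M. Zarvandi, D. Ghoshdastidar. Explainable clustering of mixture models. arXiv:2411.01576. Theorem numbers refer to the revised version with this title.

[10] M. Fleissner, L. C. Vankadara, D. Ghoshdastidar. Explaining kernel clustering via decision trees. ICLR, 2024.

[11] P. D. Seymour. Packing directed circuits fractionally. *Combinatorica* 15, 1995.

[12] D. V. Lindley. The theory of queues with a single server. *Proceedings of the Cambridge Philosophical Society* 48, 1952.
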